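\documentclass[aps,prx,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Second-order information transmission with continuous variable\\ quantum erasure and loss channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum capacity describes a channel that is used arbitrarily often with vanishing error. It does not say how much can be sent with $n$ uses at a given error $\epsilon$. This question was recently answered to second order for the discrete variable erasure channel. In this paper, we answer it for the continuous variable erasure channel and for the pure-loss channel under a photon budget. With at most $nN$ photons, the best code carries $nQ+\sqrt{nV}\,\Phi^{-1}(\epsilon)+O(\ln n)$ nats of quantum information for every $0<\epsilon<1$. Here $Q$ is the energy-constrained quantum capacity, and we find the dispersion $V$ in closed form. In particular, the strong converse holds. If only the mean photon number is bounded, the answer becomes $nQ-\sqrt{Vn\ln n}+o(\sqrt n)$, with $Q$ and $V$ evaluated at $N/(1-\epsilon)$. The upper bounds cover all encoders and decoders, and they are attained using random codes of fixed total photon number.
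\end{abstract}

\maketitle

\section{Introduction}

Sending quantum states through a noisy link is a basic task of quantum communication. The link is described by a quantum channel, whose quantum capacity is the best rate in the limit of many uses and vanishing error. A real link is used a finite number of times and tolerates some error. One therefore needs to know how fast the best rate approaches the capacity, and whether a larger error buys a larger rate.

The erasure channel is a natural place to ask these questions. It delivers its input with probability $q=1-p$ and otherwise outputs an orthogonal flag,
\begin{equation}
\mathcal N(\rho)=q\rho+p\ket e\bra e .
\end{equation}
For a discrete variable (DV) input of dimension $d$ and $p<1/2$, its capacity is $(1-2p)\ln d$ nats \cite{BDS}. Zhong, Oh and Jiang \cite{ZOJ} studied the continuous variable (CV) version, whose input is a bosonic mode with $N$ photons on average. They assigned to each mode the effective dimension $e^{g(N)}$, where $g(N)=(N+1)\ln(N+1)-N\ln N$, and obtained the capacity $(1-2p)g(N)$ by decoupling in a typical subspace. This formula also follows from the theory of energy-constrained degradable channels \cite{WQ}, and it is derived again in Ref.~\cite{Taylor}. For the pure-loss channel, a beam splitter of transmissivity $q$ with a vacuum environment, the capacity is $g(qN)-g(pN)$ \cite{WQ}, and achievable rates at finite $n$ are given in Ref.~\cite{Mele}.

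Much more is now known in the DV setting. The strong converse, which says that the fidelity tends to zero above capacity, was proved for degradable channels \cite{Kondra} and then for all finite-dimensional channels \cite{CT,BT}. For the DV erasure channel, Cheng \cite{Cheng} found the second-order term for errors below $1/2$. Wilde \cite{WildeErasure} showed for every error $\epsilon$ that the largest code size $M$ obeys
\begin{equation}\label{dv}
\ln M=n(1-2p)\ln d+\sqrt{4pq\,n}\,(\ln d)\,\Phi^{-1}(\epsilon)+O(\ln^2n),
\end{equation}
where $\Phi$ is the standard normal distribution function. In the CV setting, Wilde \cite{WildeLoss} proved the strong converse for the pure-loss channel at unlimited energy, leaving the finite-energy case aside. Results under a photon-number cutoff are available for classical messages \cite{WW,Fluct} and with two-way assistance \cite{Pirandola}, where the rates are different. We know of no second-order converse for unassisted quantum communication under an energy constraint.

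It is tempting to put $d=e^{g(N)}$ in Eq.~\eqref{dv}. This gives the wrong answer, because the number of photons in the erased modes also fluctuates. Truncating each mode does not help, since Eq.~\eqref{dv} then sees the truncation and not the energy. A converse must also allow for codes that spread their photons unevenly, and in superposition.

In this paper, we determine the second-order rate of both CV channels, under a cutoff on the total photon number and under a bound on its mean. The answers involve the functions
\begin{align}
\text{erasure:}\quad Q(N)&=(1-2p)g(N), & V(N)&=4pq\left[g(N)^2+N(N+1)g'(N)^2\right],\label{QVe}\\
\text{loss:}\quad Q(N)&=g(qN)-g(pN), & V(N)&=pqN\left[g'(qN)+g'(pN)\right]^2,\label{QVl}
\end{align}
with $g'(N)=\ln(1+1/N)$, and they are stated in Theorems~\ref{cut} and \ref{mean}.

Our converse builds on the idea of bounding the overlap of two decoders and averaging with signed weights \cite{Kondra,WildePrivate}. Ref.~\cite{WildeErasure} combined this idea with a biased product kernel from the theory of intersecting families \cite{Friedgut}. We use a kernel of the same kind, together with Hadamard's three-circles theorem. Three further steps deal with the photon budget. We replace the dimension in the overlap bound by a partial trace, which lets us treat identical photons as well as modes. We give each mode an effective dimension that depends on the photon numbers. Finally, we sum over narrow bands of effective dimension, which keeps the remainder at $O(\ln n)$.

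\section{Quantum codes, decoupling and the overlap of decoders}

Throughout, $0<p<1/2$, and $\mathcal N$ is either of the two channels. The input $A$ consists of $n$ modes with total photon number $\hat n$. A code of size $M$ is a state $\rho_{RA}$ with $\dim R=M$, together with a decoding channel $\mathcal D$ from the output to a copy $\hat R$ of $R$. Its fidelity is
\begin{equation}
F=\bra\Omega(\mathrm{id}\otimes\mathcal D\circ\mathcal N^{\otimes n})(\rho_{RA})\ket\Omega,\qquad \ket\Omega=M^{-1/2}\sum_{r=1}^M\ket r_R\ket r_{\hat R}.
\end{equation}
Let $M_{\rm cut}(n,\epsilon)$ be the largest size with $F\ge1-\epsilon$ when $\rho_A$ is supported on $\hat n\le nN$. Let $M_{\rm mean}(n,\epsilon)$ be the largest size when we only require $\tr\rho_A\hat n\le nN$. The codes we construct apply an encoding channel to half of $\ket\Omega$ and meet the constraint for every input state. Our results thus hold for both entanglement generation and entanglement transmission.

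The letters $c,C$ denote positive constants that may change from line to line. They do not depend on $n$ or on the code, and they are uniform for $N$ in a compact subset of $(0,\infty)$. We always take $n$ large.

We use three classical facts \cite{Petrov} about a sum $Z$ of independent centered variables $Z_i$ with total variance $\sigma^2$.
\begin{itemize}
\item Berry--Esseen: $|\Pr[Z\le t\sigma]-\Phi(t)|\le C\sigma^{-3}\sum_i\E|Z_i|^3$.
\item Bernstein: if $|Z_i|\le b$, then $\Pr[Z\ge y]\le\exp[-y^2/(2\sigma^2+2by/3)]$ for $y>0$.
\item Kolmogorov--Rogozin: if at least $cn$ of the $Z_i$ take two values at least $c$ apart, each with probability at least $c$, then $Z$ lies in any given unit interval with probability at most $C/\sqrt n$.
\end{itemize}

Good codes come from the following form of the decoupling theorem \cite{HHWY,Klesse}. A proof is included in Appendix~\ref{appA}.

\begin{theorem}\label{dec}
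Let a channel act on a space $\mathcal H$ of dimension $D\ge2$ as follows. The receiver learns an outcome $y$, the input is mapped by $K_y:\mathcal H\to B_y\otimes E_y$ with $\sum_yK_y^\dagger K_y=1$, and $E_y$ is lost. Suppose that $K_yK_y^\dagger/D$ has trace $\mu_y$ and that both of its marginals are multiples of the identity. Then for every $M\le D$ some isometric encoding into $\mathcal H$ achieves
\begin{equation}
1-F\le\sum_y\mu_y\min\{1,M|E_y|/|B_y|\},
\end{equation}
where $|\cdot|$ denotes dimension.
\end{theorem}

For the converse we need the opposite kind of statement. Call a vector $v\in R\otimes B\otimes E$ \emph{decodable from $B$, with weight $s$ and support $\Pi$}, if
\begin{equation}\label{decodable}
v=M^{-1/2}\sum_r\ket r\otimes(W_r\otimes1_E)\chi,\qquad \|\chi\|^2\le s,\qquad \sum_rW_rW_r^\dagger\le\Pi,
\end{equation}
for some $\chi\in B'\otimes E$ and operators $W_r:B'\to B$. If $v$ has support $1$ and $\Pi_B,\Pi_E$ are projectors, then $(\Pi_B\otimes\Pi_E)v$ is decodable with support $\Pi_B$ and weight $\|\Pi_E\chi\|^2$.

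Every decoder gives such a vector. Let $\Psi_{RBE}$ purify the received state, let $U:B\to\hat RB'$ be an isometric dilation of the decoder, and put $w=U^\dagger\ket\Omega\bra\Omega U\,\Psi$. Taking $W_r=U^\dagger\ket r$ and $\chi=\bra\Omega U\Psi$ shows that $w$ is decodable with weight $1$ and support $1$. Since $0\le U^\dagger\ket\Omega\bra\Omega U\le1$,
\begin{equation}\label{w}
\|w\|^2\le\langle\Psi,w\rangle=F .
\end{equation}

Two receivers that share only a small system cannot decode the same vector. The next theorem makes this precise. Bounding the partial traces by the dimension of the shared system gives the estimate used in Refs.~\cite{WildePrivate,WildeErasure}.

\begin{theorem}\label{overlap}
Let $v,v'\in R\otimes I\otimes X\otimes Y\otimes J$. Suppose that $v$ is decodable from $IX$ with weight $s$ and support $\Pi$, and that $v'$ is decodable from $IY$ with weight $s'$ and support $\Pi'$, where $\Pi,\Pi'$ have finite rank. Then
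\begin{equation}
|\langle v,v'\rangle|\le M^{-1}\sqrt{ss'\,\|\tr_I\Pi\|\,\|\tr_I\Pi'\|}.
\end{equation}
\end{theorem}

\begin{proof}
Expand $W_r=\sum_i\ket i_I\otimes W_{ri}$ with $W_{ri}:B'\to X$, and likewise $W'_r$ with $W'_{ri}:B''\to Y$. Here $\chi\in B'YJ$ and $\chi'\in B''XJ$. Moving each operator to the other side of the inner product gives
\begin{equation}
M\langle v,v'\rangle=\sum_{r,i}\langle W_{ri}\chi,W'_{ri}\chi'\rangle=\sum_{r,i}\langle W'^{\dagger}_{ri}\chi,W_{ri}^\dagger\chi'\rangle ,
\end{equation}
where the last two vectors lie in $B'B''J$. Now $\sum_{r,i}W_{ri}W_{ri}^\dagger=\tr_I\sum_rW_rW_r^\dagger\le\tr_I\Pi$, and similarly for the primed operators. The Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Carrier model for CV erasure and loss channels}

In this section $m=nN$ is an integer, and $Q,V$ are evaluated at $N$. We write $[j]=\{1,\dots,j\}$.

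\subsection{Modes and photons as carriers}

Both channels hand each of a number of carriers to the receiver independently with probability $q$. Let $T$ be the random set of received carriers, and let $\E$ denote the average over $T$. Fix a code and a purification $\psi_{RAS}$ of $\rho_{RA}$. The system $S$ is always counted as part of the environment.

For the erasure channel the carriers are the $n$ modes. The receiver knows $T$ and applies a decoder to the modes in $T$. Let $w_T$ be the vector \eqref{w} of this decoder. We label the Fock states of $A$ by strings $x=(x_1,\dots,x_n)$ and write $|x|=\sum_ix_i$.

For the loss channel the carriers are photons. The $k$-photon subspace of $n$ modes is $\Sym^k\subset(\mathbb C^n)^{\otimes k}$. By the standard entropy bounds on binomial coefficients, its dimension $d(k)=\binom{n+k-1}k$ satisfies
\begin{equation}\label{dk}
\frac cn\,e^{ng(k/n)}\le d(k)\le e^{ng(k/n)}\qquad(0\le k\le m).
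\end{equation}
The beam splitters map each one-photon state $u$ to $\sqrt q\,u\oplus\sqrt p\,u$. Hence they map the $j$-photon component $\psi_j$ to
\begin{equation}\label{split}
\sum_{k=0}^j\sqrt{b_j(k)}\,\psi_j^{(k)},\qquad b_j(k)=\binom jkq^kp^{j-k},
\end{equation}
where $\psi_j^{(k)}$ is $\psi_j$ viewed through the inclusion $\Sym^j\subset\Sym^k\otimes\Sym^{j-k}$. It suffices to check this on the spanning vectors $u^{\otimes j}$.

Let $w_{k,l}$ be the component of the vector \eqref{w} with $k$ photons at the receiver and $l$ in the environment. Take $T\subset\{1,2,\dots\}$. For each $j$ put $k=|T\cap[j]|$, and let $w_{T,j}\in R\otimes(\mathbb C^n)^{\otimes j}\otimes S$ be $b_j(k)^{-1/2}w_{k,j-k}$, with the received photons placed in the positions $T\cap[j]$. Set $w_T=\bigoplus_jw_{T,j}$. The label is now $x=j$, with $|x|=j$.

In both cases $\psi=\sum_x\psi_x$ and $w_T$ lie in a space $\bigoplus_x\mathcal K_x$ indexed by the labels, and Eq.~\eqref{w} becomes
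\begin{equation}\label{FT}
F=\E\langle\psi,w_T\rangle,\qquad \E\|w_T\|^2\le F .
\end{equation}
For loss, this uses Eq.~\eqref{split} and the permutation symmetry of $\psi_j$. Labels with $|x|\le m$ involve only the first $L$ carriers, where $L=n$ for erasure and $L=m$ for loss.

\subsection{The effective dimension of an erasure pattern}

We now attach to each label and pattern a number $\iota_x(T)$, which we call the score. It plays the role of the logarithm of the receiver's effective dimension divided by the environment's. For a set $\mathcal I$ of scores, let $\Theta_T(\mathcal I)$ project onto the $\mathcal K_x$ with $\iota_x(T)\in\mathcal I$. Put $\gamma=\sqrt{p/q}<1$. A \emph{noisy copy} of $T$ keeps the status of each carrier with probability $\gamma$ and redraws it otherwise.

\begin{theorem}\label{score}
For both channels there is a score, independent of the code, that equals $+\infty$ for $|x|>m$ and is a finite function of $T\cap[L]$ for $|x|\le m$, with the following properties.

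(a) For every code there are $s_T\ge0$, depending only on $T\cap[L]$ and with $\E s_T\le1$, such that for all real $\lambda$ and $\mathcal I\subset(-\infty,\lambda]$ the vectors $v_T=\Theta_T(\mathcal I)w_T$ obey
\begin{equation}
|\langle v_T,v_{T'}\rangle|\le n^{C(1+|J|)}\,\frac{e^\lambda}M\sqrt{s_Ts_{T'}},\qquad J=[L]\setminus(T\cup T').
\end{equation}

(b) For $|x|\le m$ and any fixed $T$, the score of a noisy copy of $T$ lies in any given interval of length $\ln n$ with probability at most $C\ln n/\sqrt n$.

(c) For $|x|\le m$ and $|t|\le\sqrt{2\ln n}$, we have $\Pr[\iota_x(T)>nQ-t\sqrt{nV}]\le\Phi(t)+C\ln n/\sqrt n$.

(d) For $|x|\le m-\sqrt n\ln^3n$, we have $\Pr[\iota_x(T)>nQ-\sqrt n\ln n]\le1/n$.
\end{theorem}

The loss channel is treated in Appendix~\ref{appB}. For erasure, the natural weight of a mode with $k$ photons is $-\ln\tau(k)$, where $\tau$ is the thermal distribution. However, the variance of the resulting score depends on the string $x$. We therefore tilt the weights, so that a string with an unusual variance pays for it with a smaller mean.

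\begin{proof}[Proof for the erasure channel]
\emph{The weights.} Let
\begin{equation}
h_0(k)=\ln(1+N)+kg'(N),\qquad \tau(k)=e^{-h_0(k)},\qquad \nu_a=\sum_k\tau(k)h_0(k)^a .
\end{equation}
Then $\nu_1=g(N)$ and $V=4pq\nu_2$. Put $k_*=\lceil6\ln n/g'(N)\rceil$ and $u(k)=h_0(\min\{k,k_*\})$. Thus $c\le u\le C\ln n$, and $\tau$ gives $\{k\ge k_*\}$ probability at most $n^{-6}$. For a string with $|x|\le m$ define
\begin{equation}\label{delta}
\delta_a=\frac1n\sum_iu(x_i)^a-\nu_a\qquad(a=2,3).
\end{equation}
Let $\kappa=1+\nu_4+\nu_6$ and $\alpha_0=n^{-1/5}$. If $\delta_3>1$, choose $a=3$ and $\alpha=\alpha_0$. Otherwise choose $a=2$, and let $\alpha$ be the point of $[-\alpha_0,\alpha_0]$ closest to $\delta_2/(2\kappa)$. With this choice, which depends on $x$, set
\begin{equation}
h(k)=u(k)-\alpha\,[u(k)^a-\nu_a]+\kappa\alpha^2,\qquad \iota_x(T)=h(T)-h(T^c),
\end{equation}
where $h(I)=\sum_{i\in I}h(x_i)$ for a set $I$ of modes. Since $\alpha_0\ln^3n\to0$, we have $u/2\le h\le2u$. In every case $\alpha\delta_a\ge2\kappa\alpha^2$, and $u\le h_0$, so
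\begin{equation}\label{hsum}
h([n])\le ng(N)-g'(N)(m-|x|)-\kappa n\alpha^2 .
\end{equation}
Next apply $e^y\le1+y+y^2$, valid for $|y|\le1$, to $y=\alpha(u^a-\nu_a)$. Replacing the resulting sums by thermal moments changes them by $O(n^{-4})$. Therefore
\begin{equation}\label{kraft}
\sum_{k=0}^me^{-h(k)}\le e^{-\kappa\alpha^2}\left[1+\alpha^2\nu_{2a}+O(n^{-4})\right]\le1+\frac1n .
\end{equation}

\emph{Part (a).} Split the modes into $I=T\cap T'$, $X=T\setminus T'$, $Y=T'\setminus T$ and $J$. With $\bar x_i=\min\{x_i,k_*\}$, record in each of these four regions the sums of $x_i$, $\bar x_i$, $\bar x_i^2$ and $\bar x_i^3$. For $|x|\le m$, each of the sixteen integers takes at most $n^2$ values. Together they determine $|x|$, the function $h$, and the total weight of every region.

Hence $\Theta_T(\mathcal I)\Theta_{T'}(\mathcal I)$ is a sum of at most $n^{32}$ product projectors $\Pi=\Pi_I\otimes\Pi_X\otimes\Pi_Y\otimes\Pi_J$, each of which fixes the sixteen integers. In each term,
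\begin{equation}
h(I)=\tfrac12\left[\iota_x(T)+\iota_x(T')\right]+h(J)\le\lambda+C|J|\ln n .
\end{equation}
All strings in the range of $\Pi_I$ have the same weight $h(I)$. Equation~\eqref{kraft} then gives $\operatorname{rank}\Pi_I\le(1+1/n)^ne^{h(I)}\le e^{1+h(I)}$. The vectors $\Pi w_T$ and $\Pi w_{T'}$ are decodable with weight $1$ and supports $\Pi_I\otimes\Pi_X$ and $\Pi_I\otimes\Pi_Y$. By Theorem~\ref{overlap}, their overlap is at most $\operatorname{rank}\Pi_I/M$. Summing over $\Pi$ proves (a) with $s_T=1$.

\emph{Part (b).} The score is $\sum_i\pm h(x_i)$ with $h\ge c$. Given $T$, the signs of the noisy copy are independent, and each sign has probability at least $p(1-\gamma)$. The Kolmogorov--Rogozin bound applies.

\emph{Parts (c) and (d).} By Eq.~\eqref{hsum},
\begin{equation}
\E\iota_x=(1-2p)h([n])\le nQ-c(m-|x|)-cn\alpha^2 .
\end{equation}
Since $h\le C\ln n$, Bernstein's inequality shows that $\iota_x$ exceeds its mean by $\sqrt n\ln^2n$ with probability at most $1/n$. This proves (d). It also proves (c) when $|\alpha|=\alpha_0$, because then $n\alpha^2=n^{3/5}$.

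In the remaining case $a=2$, $\delta_2=2\kappa\alpha$ and $\delta_3\le1$. From $|h^2-u^2|\le C|\alpha|u^3$ we get $\sum_ih(x_i)^2=n\nu_2+O(n|\alpha|)$, and also $\sum_ih(x_i)^3=O(n)$. The variance of $\iota_x$ is thus $nV[1+O(|\alpha|)]$. By Berry--Esseen, the probability in (c) is at most
\begin{equation}
\Phi\!\left(t+C|t\alpha|-c\sqrt n\,\alpha^2\right)+\frac C{\sqrt n}\le\Phi\!\left(t+\frac{Ct^2}{\sqrt n}\right)+\frac C{\sqrt n},
\end{equation}
where we maximized over $\alpha$. Since $t^2\le2\ln n$, this proves (c).
\end{proof}

\section{The second-order quantum capacity}

We can now say how much quantum information fits into $n$ modes. In both theorems, $Q$ and $V$ are given by Eq.~\eqref{QVe} for the erasure channel and by Eq.~\eqref{QVl} for the loss channel.

\begin{theorem}\label{cut}
For $0<p<1/2$, $N>0$ and $0<\epsilon<1$,
\begin{equation}
\ln M_{\rm cut}(n,\epsilon)=nQ(N)+\sqrt{nV(N)}\,\Phi^{-1}(\epsilon)+O(\ln n).
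\end{equation}
\end{theorem}

\begin{theorem}\label{mean}
For the same parameters and $N_\epsilon=N/(1-\epsilon)$,
\begin{equation}
\ln M_{\rm mean}(n,\epsilon)=nQ(N_\epsilon)-\sqrt{V(N_\epsilon)\,n\ln n}+O\!\left(\frac{\sqrt n\,\ln\ln n}{\sqrt{\ln n}}\right).
\end{equation}
\end{theorem}

Under the cutoff, the first-order rate does not depend on $\epsilon$, so the fidelity tends to zero at every rate above $Q(N)$. Under the mean constraint, the rate at error $\epsilon$ is exactly $Q(N/(1-\epsilon))$, and the capacity of Ref.~\cite{ZOJ} is its limit as $\epsilon\to0$. The gain comes from sometimes sending the vacuum, as in Ref.~\cite{WW}. The $\sqrt{n\ln n}$ term is the counterpart of the one found for the classical Gaussian channel with a long-term power constraint \cite{Yang}.

We first prove a converse bound and a coding bound, again with $m=nN$ an integer, and then combine them.

\subsection{The converse bound}

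\begin{theorem}\label{conv}
For every code of size $M$, with no assumption on its energy, and every $\Delta\ge0$,
\begin{equation}\label{convbound}
F\le\sum_x\|\psi_x\|^2\Pr[\iota_x(T)>\ln M-\Delta]+C\,\frac{\ln n}{\sqrt n}\,e^{-c\Delta/\ln n}.
\end{equation}
\end{theorem}

\begin{proof}
For $\ell=0,1,\dots$ let $\lambda_\ell=\ln M-\Delta-\ell\ln n$ and consider the band $\mathcal I_\ell=(\lambda_{\ell+1},\lambda_\ell]$. Fix $\ell$, and put $v_T=\Theta_T(\mathcal I_\ell)w_T$ and $f_\ell=\E\|v_T\|^2$. These vectors depend only on $T\cap[L]$, which we identify with a string of $L$ bits $T_i$. Our aim is to bound $\|\E v_T\|$.

For complex $z$ define
\begin{equation}
\Gamma_z(1,1)=q^2+pqz,\qquad\Gamma_z(1,0)=\Gamma_z(0,1)=pq(1-z),\qquad\Gamma_z(0,0)=p^2+pqz,
\end{equation}
and
\begin{equation}
G(z)=\sum_{T,T'}\langle v_T,v_{T'}\rangle\prod_{i=1}^L\Gamma_z(T_i,T_i').
\end{equation}
Let $\mu(1)=q$, $\mu(0)=p$, $\varphi(1)=\gamma$ and $\varphi(0)=-1/\gamma$. Then $\Gamma_z(b,b')=\mu(b)\mu(b')[1+z\varphi(b)\varphi(b')]$, and expanding the product gives
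\begin{equation}
G(z)=\sum_{H\subset[L]}z^{|H|}\,\Big\|\E\Big[v_T\prod_{i\in H}\varphi(T_i)\Big]\Big\|^2 .
\end{equation}
So $G$ is a polynomial with nonnegative coefficients, and $G(0)=\|\E v_T\|^2$. We bound it on two discs.

The first disc is $|z|\le\gamma$, where $|G(z)|\le G(\gamma)$. The kernel $\Gamma_\gamma$ is the joint law of $T$ and a noisy copy $T'$, and it is symmetric. For each label,
\begin{equation}
2|\langle v_{T,x},v_{T',x}\rangle|\le\|v_{T,x}\|^2\,1[\iota_x(T')\in\mathcal I_\ell]+\|v_{T',x}\|^2\,1[\iota_x(T)\in\mathcal I_\ell].
\end{equation}
Theorem~\ref{score}(b) therefore gives
\begin{equation}\label{outer}
G(\gamma)\le\beta f_\ell,\qquad\beta=C\ln n/\sqrt n .
\end{equation}

The second disc is centered at $z_0=-p/q=-\gamma^2$. At this point $\Gamma_{z_0}(1,1)=q-p$, $\Gamma_{z_0}(1,0)=p$ and $\Gamma_{z_0}(0,0)=0$, so no carrier is lost in both patterns. Write Theorem~\ref{score}(a) as
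\begin{equation}
|\langle v_T,v_{T'}\rangle|\le\eta_\ell\,\Lambda^{|J|}\,\frac{s_T+s_{T'}}2,\qquad\Lambda=n^C,\qquad\eta_\ell=\Lambda\,n^{-\ell}e^{-\Delta}.
\end{equation}
For $|z-z_0|\le r_0=1/(L\Lambda)$ we have
\begin{equation}
|\Gamma_z(1,1)|+|\Gamma_z(1,0)|\le q(1+2/L),\qquad|\Gamma_z(0,1)|+\Lambda|\Gamma_z(0,0)|\le p(1+2/L).
\end{equation}
Using the symmetry of $\Gamma_z$ and summing over $T'$ one carrier at a time, we obtain
\begin{equation}\label{inner}
|G(z)|\le\eta_\ell\,(1+2/L)^L\,\E s_T\le e^2\eta_\ell\qquad(|z-z_0|\le r_0).
\end{equation}

Now substitute $z=\gamma(\zeta-\gamma)/(1-\gamma\zeta)$. This maps the unit disc onto $|z|\le\gamma$, sends $\zeta=0$ to $z_0$ and $\zeta=\gamma$ to $0$, and satisfies $|z-z_0|\le2|\zeta|$. Hadamard's three-circles theorem for the radii $r_0/2<\gamma<1$, with Eqs.~\eqref{outer} and \eqref{inner}, yields
\begin{equation}
\|\E v_T\|^2\le(e^2\eta_\ell)^\theta(\beta f_\ell)^{1-\theta},\qquad\theta=\frac{\ln(1/\gamma)}{\ln(2/r_0)} .
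\end{equation}
Here $c\le\theta\ln n\le C$, so fixed powers of $n$ become constants when raised to the power $\theta$. It follows that $(e^2\eta_\ell)^\theta\le C\xi_\ell^2$ with $\xi_\ell=e^{-c(\ell+\Delta/\ln n)}$. Also $y^{1-\theta}\le Cy+n^{-2}$ for all $y\ge0$, as one sees by separating $y\ge n^{-4}$ from $y<n^{-4}$. Thus
\begin{equation}\label{band}
\|\E v_T\|\le C\xi_\ell\left(\sqrt{\beta f_\ell}+1/n\right)\le\tfrac12f_\ell+C\beta\xi_\ell .
\end{equation}

It remains to add the bands. Let $\Theta_T^+$ project onto the scores above $\lambda_0$, and put $P_+=\E\|\Theta_T^+\psi\|^2$ and $f_+=\E\|\Theta_T^+w_T\|^2$. Then $P_+$ is the first term in Eq.~\eqref{convbound}, and $|\E\langle\psi,\Theta_T^+w_T\rangle|\le(P_++f_+)/2$. By Eqs.~\eqref{FT} and \eqref{band},
\begin{equation}
F\le\tfrac12P_++\tfrac12\Big(f_++\sum_\ell f_\ell\Big)+C\beta\sum_\ell\xi_\ell\le\tfrac12P_++\tfrac12F+C\beta e^{-c\Delta/\ln n}.
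\end{equation}
Subtracting $F/2$ proves the theorem.
\end{proof}

\subsection{Random codes with a fixed photon number}

\begin{theorem}\label{ach}
For $|t|\le\sqrt{2\ln n}$ there is an isometric encoding into the $m$-photon subspace with
\begin{equation}
\ln M\ge nQ-t\sqrt{nV}-C\ln n,\qquad 1-F\le\Phi(-t)+C\ln n/\sqrt n .
\end{equation}
If $t\ge0$, the same code also satisfies $1-F\le Ce^{-t^2/2}$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{dec} to $\mathcal H=\Sym^m$. We claim that outside an event of probability $O(1/n)$,
\begin{equation}\label{claim}
\ln(|B_y|/|E_y|)\ge nQ+Z-C_1\ln n .
\end{equation}
Here $Z$ is a sum of independent centered variables bounded by $C\ln n$, with variance $nV[1+O(\sqrt{\ln n/n})]$ and with third absolute moments summing to $O(n)$. For erasure, this description of $Z$ holds conditionally on a string $x$ defined below.

For loss, the outcome is the number $k$ of received photons, with $B_y=\Sym^k$ and $E_y=\Sym^{m-k}$. The map $K_y$ is $\sqrt{b_m(k)}$ times the inclusion in Eq.~\eqref{split}. The marginals are multiples of the identity by Schur's lemma, because $U(n)$ acts irreducibly on symmetric powers. The claim is Eq.~\eqref{taylor} of Appendix~\ref{appB} with $j=m$.

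For erasure, the outcome is $y=(T,k)$. The space $B_y$ holds $k$ photons in the modes $T$, and $E_y$ holds $m-k$ photons in the others. The map $K_y$ is a multiple of the projector onto $B_y\otimes E_y\subset\mathcal H$, so the hypothesis on marginals holds. To sample $y$, draw $T$, draw independently a uniform string $x$ with $|x|=m$, and put $k=\sum_{i\in T}x_i$.

This uniform law is $\tau^{\otimes n}$ conditioned on $|x|=m$, an event of probability $d(m)e^{-ng(N)}\ge c/n$. We may therefore discard events of probability $O(n^{-2})$ under $\tau^{\otimes n}$. The number $|B_y|e^{-h_0(T)}$ is the thermal probability of finding $k$ photons in $T$. The values $k\le m$ for which it is below $n^{-3}$ have total probability $O(n^{-2})$. Similarly $|E_y|e^{-h_0(T^c)}\le1$. Hence we may assume
\begin{equation}
\ln(|B_y|/|E_y|)\ge h_0(T)-h_0(T^c)-3\ln n .
\end{equation}
By a union bound and Bernstein's inequality, we may also assume that all $x_i\le k_*$, that $|\delta_2|\le C\sqrt{\ln n/n}$ and that $\delta_3\le1$, in the notation of Eq.~\eqref{delta}. Given such an $x$, the sum $Z=h_0(T)-h_0(T^c)-nQ$ is centered because $h_0([n])=ng(N)$. Its variance is $4pq\,n(\nu_2+\delta_2)$, and the claim follows.

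Take $M=\lfloor\exp[nQ-t\sqrt{nV}-(C_1+1)\ln n]\rfloor$, which is at most $d(m)$ since $Q<g(N)$. Theorem~\ref{dec} and Eq.~\eqref{claim} give
\begin{equation}
1-F\le\Pr[Z<-t\sqrt{nV}]+O(1/n).
\end{equation}
Berry--Esseen gives the first bound. For $t\ge0$, Bernstein's inequality bounds the probability by $\exp\{-\frac{t^2}2[1-O(n^{-1/2}\ln^{3/2}n)]\}\le Ce^{-t^2/2}$. Since $1/n\le e^{-t^2/2}$, the second bound follows.
\end{proof}

\subsection{The two photon constraints}

\begin{proof}[Proof of Theorem~\ref{cut}]
Take $m=\lfloor nN\rfloor$. Replacing $N$ by $m/n$ changes $nQ$ and $\sqrt{nV}$ by $O(1)$. Theorem~\ref{ach} with $\Phi(-t)=\epsilon-C\ln n/\sqrt n$ gives the lower bound.

For the upper bound, only labels with $|x|\le m$ occur. If $\ln M\ge nQ-t\sqrt{nV}$, then Theorem~\ref{conv} with $\Delta=0$ and Theorem~\ref{score}(c) give $F\le\Phi(t)+C\ln n/\sqrt n$. This is below $1-\epsilon$ when $\Phi(t)=1-\epsilon-2C\ln n/\sqrt n$. Both choices of $t$ equal $-\Phi^{-1}(\epsilon)+O(\ln n/\sqrt n)$.
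\end{proof}

\begin{proof}[Proof of Theorem~\ref{mean}]
We use the previous results with $m/n$ in place of $N$, for $m$ close to $nN_\epsilon$.

For the lower bound, take $t=\sqrt{\ln n+2\ln\ln n}$. Theorem~\ref{ach} gives codes with error at most $\epsilon'=C/(\sqrt n\ln n)$. Let $m=\lfloor(1-\epsilon')nN_\epsilon\rfloor$. The sender uses the $m$-photon code with probability $nN/m<1$ and sends the vacuum otherwise. The mean photon number is $nN$, and $F\ge(1-\epsilon')nN/m\ge1-\epsilon$.

For the upper bound, let $m=\lceil nN_\epsilon+\ln n\rceil$, and define $t$ by $\Phi(-t)=\ln^4n/\sqrt n$. Put $\lambda=nQ(m/n)-t\sqrt{nV(m/n)}$. Every label then satisfies
\begin{equation}\label{linear}
\Pr[\iota_x(T)>\lambda]\le|x|/m+1/n .
\end{equation}
This is trivial for $|x|>m$, and it follows from Theorem~\ref{score}(d) for $|x|\le m-\sqrt n\ln^3n$. In between, part (c) bounds the probability by
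\begin{equation}
1-\frac{\ln^4n-C\ln n}{\sqrt n}\le1-\frac{\sqrt n\ln^3n}m\le\frac{|x|}m .
\end{equation}
Suppose that $\ln M\ge\lambda+\ln^3n$. Theorem~\ref{conv} with $\Delta=\ln^3n$, Eq.~\eqref{linear} and the constraint $\sum_x\|\psi_x\|^2|x|\le nN$ give
\begin{equation}
F\le\frac{nN}m+\frac2n\le1-\epsilon-\frac{c\ln n}n+\frac2n<1-\epsilon .
\end{equation}

In both directions $m=nN_\epsilon+O(\sqrt n/\ln n)$ and $t=\sqrt{\ln n}+O(\ln\ln n/\sqrt{\ln n})$. Since $Q$ and $V$ are smooth, the two bounds agree up to the stated remainder.
\end{proof}

\section{Discussion and outlook}

The two terms of the erasure dispersion \eqref{QVe} have different origins. The term $4pq\,g(N)^2$ comes from the number of erased modes, and it is what a qudit of dimension $e^{g(N)}$ would give. The term $4pq\,N(N+1)g'(N)^2$ comes from the number of photons in those modes. As $N\to0$, the second exceeds the first by a factor asymptotic to $1/N$. A single effective dimension per mode thus predicts the capacity, but misses most of the finite-length penalty for weak signals.

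The dispersion also differs from the variance of $\pm h_0(k)$ for a thermal input, which is $V+(1-2p)^2N(N+1)g'(N)^2$. Fixing the total photon number removes the extra term. A Haar random subspace of $\Sym^m$ therefore replaces the typical-subspace scrambler of Ref.~\cite{ZOJ} by one that obeys the cutoff exactly and is optimal to second order.

The decoupling estimate of Ref.~\cite{ZOJ}, derived for a fixed number of discarded modes and an idealized typical subspace, decays exponentially in $n$ times the gap to capacity. Theorem~\ref{cut} shows that no code under the cutoff behaves this way for independent erasures. At a gap of order $n^{-1/2}$, the error stays bounded away from zero.

The converse \eqref{convbound} is affine in the code, so it remains valid with shared randomness or forward classical communication. It also shows that Theorem~\ref{cut} is unchanged if the cutoff may be exceeded with probability $O(\ln n/\sqrt n)$.

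Several questions remain. We have not identified the coefficient of $\ln n$, nor treated the balanced case $p=1/2$, where $\gamma=1$ and the three-circles step fails. Our codes are random, and efficient codes with the same dispersion would be valuable. Finally, thermal noise does not fit the carrier model, and extending the converse to it will need a different description of the channel.

\appendix

\section{The average error of a random subspace}\label{appA}

We prove Theorem~\ref{dec}. Encode half of $\ket\Omega$ by a Haar random isometry into $\mathcal H$. In this appendix $\E$ averages over the isometry. Fix $y$, drop it from the notation, and let $\omega$ be the unnormalized state of $RE$ for this outcome. Then $\E\tr\omega=\mu$. Let $\omega_i$ be the $M|E|$ eigenvalues of $\omega$, and put $\bar\omega=\mu/(M|E|)$.

Apply Uhlmann's theorem to $\omega$ and the maximally mixed state of $RE$. It gives a decoder for which this outcome contributes to the fidelity at least
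\begin{equation}\label{uhl}
\frac{(\sum_i\sqrt{\omega_i})^2}{M|E|}\ge2\sqrt{\bar\omega}\sum_i\sqrt{\omega_i}-\mu=\tr\omega-\sum_i(\sqrt{\omega_i}-\sqrt{\bar\omega})^2\ge\tr\omega-\frac{\|\omega-\bar\omega1\|_2^2}{\bar\omega}.
\end{equation}

Let $\mathsf F$ denote the swap of two copies of a system, and let $O=K^{\dagger\otimes2}\mathsf F_EK^{\otimes2}$. By Schur--Weyl duality, the Haar twirl of $O$ is $a_11+a_2\mathsf F_{\mathcal H}$. The hypothesis on the marginals gives
\begin{equation}
a_1D^2+a_2D=\tr O=\frac{D^2\mu^2}{|E|},\qquad a_1D+a_2D^2=\tr(O\mathsf F_{\mathcal H})=\frac{D^2\mu^2}{|B|}.
\end{equation}
Hence $a_1=\mu^2/|E|-a_2/D$ and $a_2(1-D^{-2})\le\mu^2/|B|$. The swap identity for the purity gives $\E\tr\omega^2=a_1/M+a_2$. Since $M\le D$,
\begin{equation}
\E\|\omega-\bar\omega1\|_2^2=\frac{a_1}M+a_2-\frac{\mu^2}{M|E|}=a_2\Big(1-\frac1{DM}\Big)\le\frac{\mu^2}{|B|}.
\end{equation}
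By Eq.~\eqref{uhl}, the outcome contributes at most $\mu M|E|/|B|$ to the average of $1-F$. It also contributes at most $\E\tr\omega=\mu$. Summing over $y$ and choosing an isometry that is at least as good as the average proves the theorem.

\section{The effective dimension under photon loss}\label{appB}

We prove Theorem~\ref{score} for the loss channel. For $j\le m$ let $\phi_j(k)=\ln d(k)-\ln d(j-k)$, and define
\begin{equation}
\iota_j(T)=\begin{cases}\phi_j(|T\cap[j]|)&\text{if }\ln d(j)>nQ/4,\\[2pt] \dfrac{nQ}4\Big(1+\dfrac{|T\cap[m]|}m\Big)&\text{otherwise.}\end{cases}
\end{equation}
In the first case $j\ge cn$, by Eq.~\eqref{dk}. The second case only serves to make (b) true for small $j$. In both cases $\iota_j(T)\ge\phi_j(|T\cap[j]|)$. We will use
\begin{equation}\label{ratio}
1+c\le\frac{d(k+1)}{d(k)}=\frac{n+k}{k+1}\le n\qquad(0\le k\le m).
\end{equation}

\emph{Part (a).} Let $\chi$ be the vector in the representation \eqref{decodable} of $w$, and let $\chi_l$ be its component with $l$ photons in the environment. Fix $j$, and put $k=|T\cap[j]|$ and $k'=|T'\cap[j]|$. The vector $w_{T,j}$ is decodable from the positions $T\cap[j]$. Its support is the projector $\Pi_k$ onto $\Sym^k$, and its weight is $s_{T,j}=\|\chi_{j-k}\|^2/b_j(k)$. Note that $\E s_{T,j}\le\sum_l\|\chi_l\|^2\le1$.

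Let $I$, $X$ and $Y$ be the parts of $[j]$ that lie in $T\cap T'$, $T\setminus T'$ and $T'\setminus T$. By Schur's lemma, $\tr_I\Pi_k=[d(k)/d(|X|)]\,\Pi_{|X|}$. Since $|X|=j-k'-|J\cap[j]|$, Eq.~\eqref{ratio} gives
\begin{equation}
\|\tr_I\Pi_k\|\le n^{|J|}\frac{d(k)}{d(j-k')},\qquad\|\tr_I\Pi_{k'}\|\le n^{|J|}\frac{d(k')}{d(j-k)} .
\end{equation}
If both scores are at most $\lambda$, Theorem~\ref{overlap} yields
\begin{equation}
|\langle w_{T,j},w_{T',j}\rangle|\le\frac{n^{|J|}}M\,e^{[\phi_j(k)+\phi_j(k')]/2}\sqrt{s_{T,j}s_{T',j}}\le n^{|J|}\,\frac{e^\lambda}M\sqrt{s_{T,j}s_{T',j}} .
\end{equation}
Sum over $j$ and use Cauchy--Schwarz. This proves (a) with $s_T=\sum_{j\le m}s_{T,j}/(m+1)$.

\emph{Part (b).} In both cases the score depends on how many of at least $cn$ specified carriers are received. It increases by at least $c$ with each received carrier, by Eq.~\eqref{ratio} in the first case. An interval of length $\ln n$ thus corresponds to $O(\ln n)$ values of the count. By the Kolmogorov--Rogozin bound, each value has conditional probability $O(n^{-1/2})$.

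\emph{Parts (c) and (d).} In the second case the score is at most $nQ/2$, and there is nothing to prove. In the first case $N'=j/n$ lies in $[c,N]$. By Bernstein's inequality, $|k-qj|\le C\sqrt{n\ln n}$ except with probability $n^{-2}$. On this event, Eq.~\eqref{dk} and Taylor's theorem give
\begin{equation}\label{taylor}
\phi_j(k)=nQ(N')+Z+O(\ln n),\qquad Z=(k-qj)\left[g'(qN')+g'(pN')\right].
\end{equation}
Here $Z$ is a sum of $j$ bounded, independent, centered variables with total variance $nV(N')$.

The function $a\mapsto a\ln[1+1/(aN')]$ is strictly increasing, so $Q'(N')=qg'(qN')-pg'(pN')$ is positive. By compactness, $nQ(N')\le nQ-c(m-j)$. Together with Eq.~\eqref{taylor}, this proves (d). Moreover $\sqrt{nV(N')}=\sqrt{nV}+O((m-j)/\sqrt n)$, so for $|t|\le\sqrt{2\ln n}$,
\begin{equation}
nQ(N')-t\sqrt{nV(N')}\le nQ-t\sqrt{nV}.
\end{equation}
Berry--Esseen now proves (c), with the $O(\ln n)$ term in Eq.~\eqref{taylor} contributing $O(\ln n/\sqrt n)$.

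\end{document}
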